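\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\ls}{\lesssim}
\newcommand{\ue}{\mathrm e}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\dt}{\partial_t}
\newcommand{\vn}{v\cdot\nabla_x}
\newcommand{\mh}{\mu^{1/2}}
\newcommand{\pk}{\mathbf P}
\newcommand{\nk}{\mathcal N}
\newcommand{\HH}{\mathbb H}
\newcommand{\St}{\mathbb A}
\newcommand{\fb}{f_1^B}
\newcommand{\bl}{\overline\Phi}
\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\nnm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\br}[1]{\langle#1\rangle}

\begin{document}
\title[Diffusive limit with in-flow boundary]{A Short Proof of the Diffusive Limit of the Boltzmann Equation with In-Flow Boundary}
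\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ouyang and Wu derived the incompressible Navier--Stokes--Fourier system, with $L^2$ rate $\e^{1/2}$, from the hard-sphere Boltzmann equation with in-flow data in a bounded domain that need not be convex.

We give a short proof. It rests on an elementary Sobolev--Hardy inequality for the transport operator, which closes the energy estimate without elliptic test functions. The rate then follows from one $L^2$ duality argument. No second-order expansion and no BV theory of the boundary layer are needed. The stationary theorem is obtained in full, for Lipschitz data. The evolutionary theorem is obtained with two corrections to its statement, both of which we justify by examples.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Gas injected through the wall of a container forms a Knudsen layer whose amplitude is that of the flow itself. On a curved wall this layer is singular at grazing velocities, so the usual expansion cannot be continued. Ouyang and Wu \cite{OW} nevertheless justified the fluid limit in general bounded domains. We reprove their result by a shorter route, using none of their lemmas. Norms, constants and the classical facts that we quote are collected in the appendices.

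\subsection{Stationary Problem}

Let $\Omega\subset\R^3$ be a bounded $C^3$ domain with outward normal $n$. Let $Q$ be the hard-sphere collision operator and $\mu=(2\pi)^{-3/2}\ue^{-|v|^2/2}$. The problem is
\[
\vn F=\e^{-1}Q[F,F]\quad\text{in }\Omega\times\R^3,\qquad F|_{\gamma_-}=\mu+\e\mh f_b\ge0 .
\]
With $F=\mu+\e\mh f$ it becomes
\begin{equation}\label{B}
\vn f+\e^{-1}Lf=\Gamma[f,f],\qquad f|_{\gamma_-}=f_b .
\end{equation}

\subsubsection{Setup and Assumptions}
Let $w=\br v^\vartheta\ue^{\varrho|v|^2/2}$ with $0\le\varrho<\frac12$ and $\vartheta\ge0$. If $\varrho=0$ we take $\vartheta>3$; the $L^2$ source bounds of \cite[\S3.2.1]{OW} tacitly use more decay than this. Fix $\beta>3$ with $\br v^\beta\ls w$. Writing $y$ for the point of $\partial\Omega$, we assume
\begin{equation}\label{H}
w\big(|f_b|+|\nabla_vf_b|+\br v^{-1}|\nabla_yf_b|\big)\le\delta\quad\text{on }\gamma_- .
\end{equation}
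This is weaker than the hypothesis of \cite{OW}, which involves three derivatives in $y$.

\subsubsection{Normal Chart near Boundary}
Let $d(x)=\operatorname{dist}(x,\partial\Omega)$. Fix $d_0$ so small that the nearest boundary point $y(x)$ is a $C^2$ function on $\{d\le2d_0\}$. There we set $\eta=d/\e$ and $v_\eta=-v\cdot n(y(x))=\vn d$.

\subsubsection{Asymptotic Expansion}
For each $y$, let $\Phi(\eta,y,v)$ solve the Milne problem
\begin{equation}\label{Milne}
\begin{gathered}
v_\eta\partial_\eta\Phi+L\Phi=0,\qquad \Phi|_{\eta=0,\,v_\eta>0}=f_b,\qquad \int v_\eta\mh\Phi\ud v=m(y),\\
\lim_{\eta\to\infty}\Phi=\Phi_\infty=\mh\Big(\rho^B+u^B\cdot v+T^B\frac{|v|^2-3}2\Big).
\end{gathered}
\end{equation}
The flux $m$ is fixed by two requirements: $P:=\rho^B+T^B$ is independent of $y$, and $\int_{\partial\Omega}u^B\cdot n=0$. Put $\bl=\Phi-\Phi_\infty$. Take a smooth $\chi$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. The boundary layer and the interior solution are
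\[
\fb=\chi(d/d_0)\big(1-\chi(v_\eta/\e)\big)\bl,\qquad
f_1=\mh\Big(\rho_1+u_1\cdot v+T_1\frac{|v|^2-3}2\Big),
\]
where $(\rho_1,u_1,T_1)$ is the small solution of
\begin{equation}\label{NS}
\begin{gathered}
u_1\cdot\nabla u_1-\gamma_1\Delta u_1+\nabla\mathfrak p=0,\qquad u_1\cdot\nabla T_1-\gamma_2\Delta T_1=0,\\
\nabla\cdot u_1=0,\qquad\rho_1+T_1=P,\qquad f_1|_{\partial\Omega}=\Phi_\infty .
\end{gathered}
\end{equation}
The remainder $R=f-f_1-\fb$ is measured in the norm of \cite{OW}:
\begin{align*}
\nm R_X={}&\e^{-1/2}\nm{\pk R}+\e^{-1}\nm{R^\perp}_2+\nm R_{L^6_{x,v}}+\e^{-1/2}|R|_+\\
&+|\mu^{1/4}R|_{L^4(\gamma_+)}+\e^{1/2}\nm R_w+\e^{1/2}|wR|_{L^\infty(\gamma)} .
\end{align*}

\subsubsection{Main Result}

\begin{theorem}[Stationary Problem]\label{T1}
There are $\delta_0,\e_0,c_0>0$ with the following property. If \eqref{H} holds with $\delta\le\delta_0$, and $0<\e<\e_0$, then \eqref{B} has a solution with $F\ge0$ and $\nm R_X\ls\delta$. It is the only solution with $\nm R_X\le c_0$. Moreover,
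\[
\nm{\mu^{-1/2}F-\mh-\e f_1}\ls\delta\e^{3/2}.
\]
\end{theorem}

\begin{remark}\label{f2}
The remainder in \cite{OW} is $R-\e f_2$, where the second Hilbert term satisfies $|wf_2|\ls\delta$ on $\overline\Omega\times\R^3$ under the hypothesis made there. Since then $\nm{\e f_2}_X\ls\delta$, Theorem \ref{T1} contains \cite[Theorem 1.1]{OW}.
\end{remark}

\subsection{Evolutionary Problem}

For $t>0$, with nonnegative initial and in-flow data for $F$, consider
\begin{equation}\label{Bt}
\e\dt f+\vn f+\e^{-1}Lf=\Gamma[f,f],\qquad f|_{\gamma_-}=f_b,\qquad f(0)=f_i .
\end{equation}

\subsubsection{Setup and Assumptions}
We assume that
\begin{equation}\label{H1}
f_b\text{ and }\dt f_b\text{ satisfy \eqref{H} for a.e. }t,\qquad f_b(0)=0=f_i|_{\gamma_-}.
\end{equation}
Data given on a finite interval are first extended to all $t>0$. Let $\St$ be the Stokes--Laplace operator and $\Pi$ the projection of Appendix \ref{C}. Let $f^I\in D(\St)$ be the initial fluid state, with velocity $u^I$. The equations prescribe the initial time derivatives
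\[
\dot f_i=\e^{-1}\big(\Gamma[f_i,f_i]-\vn f_i-\e^{-1}Lf_i\big),\qquad \dot f^I=-\St f^I-\Pi(u^I\cdot\nabla f^I).
\]
We assume that the data are well prepared, in the sense that $\dot f^I\in H^1_0$ and
\begin{equation}\label{H2}
\nm{f_i}_w+\nm{f^I}_{H^2}+\nm{\dot f^I}_{H^1}+\e^{-1/2}\big(\nm{f_i-f^I}+\nm{\dot f_i-\dot f^I}\big)\le\delta .
\end{equation}
This includes the data of \cite{OW}, for which $\dot f^I=0$ and both differences are $O(\delta\e)$; see \cite[Remark 1.1]{OW}.

\subsubsection{Asymptotic Expansion}
Define $\Phi$, $P$, $\fb$ and $R$ at each time as before. Now $f_1$ satisfies $f_1(0)=f^I$, the second line of \eqref{NS}, and
\begin{equation}\label{NSt}
\dt u_1+u_1\cdot\nabla u_1-\gamma_1\Delta u_1+\nabla\mathfrak p=0,\qquad
\dt T_1+u_1\cdot\nabla T_1-\gamma_2\Delta T_1=\tfrac25P'(t).
\end{equation}
Square brackets and triple bars denote uniformly local $L^2$ norms in time (Appendix \ref{AB}). Set
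\[
\nnm R_X=\sup_t\nm R_X+\sum_{j=0,1}\Big(\sup_t\nm{\dt^jR}+\e^{-1/2}\big[|\dt^jR|_+\big]+\e^{-1/2}\nnm{\pk\dt^jR}+\e^{-1}\nnm{\dt^jR^\perp}_2\Big).
\]
On $[0,\mathfrak T]$, the evolutionary norm of \cite{OW} is at most $C(1+\mathfrak T)^{1/2}\nnm R_X$.

\subsubsection{Main Result}

\begin{theorem}[Evolutionary Problem]\label{T2}
Assume \eqref{H1} and \eqref{H2}, with $\delta\le\delta_0$ and $0<\e<\e_0$.

\textup{(a)} Problem \eqref{Bt} has a global solution with $F\ge0$ and
\[
\nnm{\mu^{-1/2}F-\mh-\e f_1}\ls\delta\e^{3/2}.
\]
On each interval $[0,\mathfrak T]$ it is the only solution with $\e\sup_t\nm f_w\le c_0$.

\textup{(b)} If also $\dt^2f_b$ satisfies \eqref{H} and $\dt f_b(0)=0$, then $\nnm R_X\ls\delta$.
\end{theorem}

As in Remark \ref{f2}, one may subtract from $R$ any $\e f_2$ with $w(|f_2|+|\dt f_2|)\ls\delta$.

\begin{remark}
Theorem \ref{T2} departs from \cite[Theorem 1.2]{OW} in two places. In both, the printed statement fails if it is read literally.

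(i) The term $\frac25P'$ is absent in \cite{OW}, which is correct only when $P$ is constant in time. For $f_i=0$ and $f_b=\alpha(t)\mh$ we have $P=\alpha$, $u^B=0$ and $T^B=0$. Omitting the term would give $T_1=0$, whereas by (a) the compression heats the gas.

(ii) Only one time derivative of $f_b$ is assumed in \cite{OW}, although \cite[\S4.2.1]{OW} differentiates sources that contain $\dt f_1$ and $\dt\fb$. One derivative suffices for (a), but not for the remainder bound stated there. Take $f_i=0$ and $f_b=\alpha(t)\mh(|v|^2-5)/2$, with small $0\le\alpha\in C^1$, $\alpha(0)=\alpha'(0)=0$ and $\alpha'\notin H^{1/4}_{\rm loc}$. Then $\fb=0$, and $\dt T_1$ solves the heat equation with boundary value $\alpha'$. By the parabolic trace theorem, $\nabla\dt T_1\notin L^2((0,\mathfrak T)\times\Omega)$ for some $\mathfrak T$. The odd part of $f_2^\perp$ is $-\mathscr A\cdot\nabla T_1$, while $\dt f\in L^2$ by \eqref{crude} below. So the remainder of \cite{OW} has infinite norm.
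\end{remark}

\section{Background and Methodology}

\subsection{Literature Review}

The Milne problem for hard spheres was solved by Bardos--Caflisch--Nicolaenko \cite{BCN}; see also Coron--Golse--Sulem \cite{CGS}. Guo \cite{Guo} developed the $L^2$--$L^\infty$ method in bounded domains. Esposito--Guo--Kim--Marra \cite{EGKM} added an $L^6$ estimate, proved with elliptic test functions, and obtained the diffusive limit for diffuse reflection. Such test functions remain the standard tool; see Dong--Ni--Zhang \cite{DNZ} for a recent Lorentz-space version.

For in-flow data, Jiang--Zhang \cite{JZ} treated renormalized solutions. Wu--Guo \cite{WG} showed, for neutron transport, that the flat layer expansion fails in $L^\infty$ on a curved wall. Guo--Wu \cite{GW} and Ouyang \cite{Ou} then proved $L^2$ limits for that model by cutting off grazing velocities. A cutoff layer also appears in the work of Esposito--Guo--Marra--Wu \cite{EGMW} on the ghost effect.

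The closest work is \cite{OW}, which contains the only earlier proof of Theorem \ref{T1} that we know. We take three ideas from it: the cutoff layer, the selection of the mass flux, and the cancellation in \eqref{moment}. Our $L^\infty$ estimate is a condensed form of Guo's double Duhamel argument. The proof of Lemma \ref{SH} is in the spirit of velocity averaging \cite{GLPS} and of the description of $H^1$ by averaged differences \cite{BBM}. A related Fourier estimate on the torus, at fixed Knudsen number, is \cite[Lemma 3.1]{Lee}. Proving positivity by estimating the negative part goes back to Arkeryd--Nouri \cite{AN}.

\subsection{Difficulty}

The layer leaves a residual $S$ of size $\delta$ in $L^2$, concentrated where $d\ls\e$. The energy identity contains $\e^{-1}\br{S,\pk R}$, which the dissipation does not seem to control. In \cite{OW} this term is reduced to $\delta\e^{-1/2}\nm{\pk R}$ by using the fine structure of $S$. The construction of the solution is then coupled to $L^2$ and $L^6$ test-function estimates for pressure, velocity and temperature, and every source term must be estimated in each of them.

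\subsection{Methodology}

We observe that the dissipation does control this term. It bounds $\e^{-1}LR$, hence $\vn R$ by the equation, hence the increments $R(x+\e v,v)-R(x,v)$. By Plancherel's theorem, $R$ is then within $O(\e)$ in $L^2$ of an $H^1$ function that vanishes just outside $\Omega$. Hardy's inequality gives the factor $\e$ needed near the wall, and Sobolev's inequality gives the $L^6$ bound. So the solution can be constructed with no kernel estimate.

The rate is proved afterwards, as in the Aubin--Nitsche duality argument. We apply duality to $f-f_1$ rather than to $R$, so the residual of the layer never enters. The trace of the layer drops out by the conservation laws of the Milne problem. The same two lemmas handle the evolutionary problem.

\section{Stationary Problem}

We use four auxiliary norms:
\begin{gather*}
\nm S_*=\nm{\nu^{-1/2}S}+\nm{(1+d/\e)\pk S},\qquad
\nm f_Z=\inf_{f=f'+f''}\big(\nm{f'}_6+\e^{-1}\nm{f''}_2\big),\\
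\nm f_Y=\nm f_Z+\e^{1/2}\nm f_w,\qquad N(f)=\nm f_3+\e\nm f_w .
\end{gather*}
We have $|f|_\nu\le|f'|_\nu+\min(|f''|_\nu,C\nm f_w)$, and the minimum has $L^6$ norm $\ls\nm{f''}_2^{1/3}\nm f_w^{2/3}$. Together with \eqref{Gamma} and H\"older's inequality, this gives
\begin{equation}\label{bil}
N(f)+\nm f_6\ls\nm f_Y,\qquad \nm{\Gamma[f,g]}_*\ls N(f)\nm g_Z .
\end{equation}

\subsection{Asymptotic Analysis}

\subsubsection{Milne Problem}
We quote the $L^2$ theory \cite{BCN,CGS}, in a frame where $v_\eta=v_1$. There is $\kappa>0$ such that, for any incoming datum $h\in L^2(\nu\ud v)$ and any flux $m\in\R$, the Milne problem has exactly one solution with $\Phi_\infty\in\nk$ and $\ue^{\kappa\eta}\bl\in L^2(\nu\ud v\ud\eta)$. Both depend linearly and boundedly on $(h,m)$. We decrease $\kappa$ so that $4\kappa\le\inf\nu/|v|$.

Call $\Theta\in L^2(\gamma)$ \emph{flux-free} if, at a.e. $y$ and for all $\phi\in\nk$,
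\begin{equation}\label{free}
\int v_\eta\Theta\phi\ud v=0,\qquad\text{and}\qquad \int v_\eta\Theta L^{-1}(v_\eta\phi)\ud v=0\ \text{ whenever }v_\eta\phi\perp\nk .
\end{equation}

\begin{lemma}\label{LM}
The flux $m$ in \eqref{Milne} exists, is unique, and is linear in $f_b$. The coefficients of $\Phi_\infty$ have Lipschitz norm $\ls\delta$ on $\partial\Omega$. The trace $\Theta=\bl|_{\eta=0}$ is flux-free, and
\begin{equation}\label{decay}
|\bl|\ls\delta\ue^{-\kappa\eta}w^{-1},\qquad |\nabla_y\bl|\ls\delta\ue^{-\kappa\eta}\br v^{1-\beta}(1+|v_\eta|^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
Locally choose $C^1$ rotations $O(y)$ with $O(y)e_1=-n(y)$. We work in this frame, with datum $h(y,v)=f_b(y,O(y)v)$.

\emph{Step 1: Decay.} Suppose $w|h|+|m|\ls\delta$. With $\omega=\nu/|v_1|$,
\begin{equation}\label{Duh}
\bl(\eta)=\mathbf 1_{v_1>0}\,\ue^{-\omega\eta}(h-\Phi_\infty)+\int_J\omega\ue^{-\omega|\eta-s|}\nu^{-1}K\bl(s)\ud s,
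\end{equation}
where $J=(0,\eta)$ if $v_1>0$ and $J=(\eta,\infty)$ if $v_1<0$. Let $M(v)=\sup_\eta\ue^{\kappa\eta}|\bl|$. Since $K:L^2\to L^\infty$, the Cauchy--Schwarz inequality in $s$ gives $M\ls\delta(1+|v_1|^{-1/2})$. Formula \eqref{Duh} also gives $M\le C\delta/w+C\overline KM$. Hence $M\ls\delta$ by \eqref{K1}. It follows that
\[
M\le C_\ell\,\delta/w+C\mathbf 1_{|v|>\ell}\overline KM .
\]
For large $\ell$ the last operator has norm at most $\frac12$ on both $L^\infty$ and $L^\infty_w$, by \eqref{K2}. Iterating, we get $M\ls\delta/w$. The same proof works with $\br v^{\beta-1}$ in place of $w$.

\emph{Step 2: Mass flux.} Let $\Phi^0$ be the solution with $(h,m)=(0,1)$, and let $p_0$ be its value of $\rho^B+T^B$. Multiplying its equation by $\Phi^0$ gives
\[
2p_0=\int v_1(\Phi^0_\infty)^2\ud v=\int_{v_1<0}v_1\Phi^0(0)^2\ud v-2\iint\Phi^0L\Phi^0\ud v\ud\eta\le0 .
\]
If $p_0=0$, then $\Phi^0$ is a constant element of $\nk$ that vanishes for $v_1>0$. It is then zero, contrary to $m=1$. So $p_0<0$. By linearity $\rho^B+T^B=\bar p(y)+p_0m(y)$, where $\bar p$ corresponds to zero flux. Since $u^B\cdot n=-m$, the two requirements say exactly that $P$ is the mean of $\bar p$ and $m=(P-\bar p)/p_0$.

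\emph{Step 3: Derivatives.} By \eqref{H}, $|\nabla_yh|\ls\delta\br v^{1-\beta}$. Apply Step 1 to differences in $y$. It shows that $\bar p$, $m$ and $\Phi_\infty$ are Lipschitz, and that $|\nabla_y\bl|\ls\delta\ue^{-\kappa\eta}\br v^{1-\beta}$ in the moving frame. Next, $|\nabla_v\omega|\ls\omega(1+|v_1|^{-1})$, so
\[
|\nabla_v(\omega^j\ue^{-\omega s})|\ls(1+|v_1|^{-1})\,\omega^j\ue^{-\omega s/2}\qquad(j=0,1).
\]
Also $|\nabla_v(\nu^{-1}K\bl)|\ls\delta\ue^{-\kappa\eta}\br v^{-\beta}$ by \eqref{K1}. Differentiating \eqref{Duh} therefore gives
\[
|\nabla_v\bl|\ls\delta\ue^{-\kappa\eta}\br v^{-\beta}(1+|v_1|^{-1}).
\]
Returning to Cartesian velocities adds $O(|v||\nabla_v\bl|)$ to $\nabla_y\bl$. This proves \eqref{decay}.

\emph{Step 4: Fluxes.} For $\phi\in\nk$, the integral $\int v_1\bl\phi\ud v$ is constant in $\eta$ and decays, so it vanishes. If $v_1\phi\perp\nk$, then $\partial_\eta\int v_1\bl L^{-1}(v_1\phi)\ud v=-\int v_1\bl\phi\ud v=0$. So this second integral vanishes too.
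\end{proof}

\subsubsection{Boundary Layer}

\begin{lemma}\label{LB}
We have
\[
\nm{\fb}_w+\e^{-1/2}\nm{\fb}_2+\e^{-1}|\fb-\Theta|_\gamma+\nm{\vn\fb+\e^{-1}L\fb}_*\ls\delta .
\]
\end{lemma}

\begin{proof}
Write $\zeta=\chi(d/d_0)$ and $\chi_\e=\chi(v_\eta/\e)$. Note that $\int_\Omega(1+\eta)^2\ue^{-2\kappa\eta}\ud x\ls\e$, and that $\fb-\Theta=-\chi_\e\Theta$ on $\gamma$. So the first three bounds follow from \eqref{decay}. By the Milne equation,
\[
\vn\fb+\e^{-1}L\fb=\zeta(1-\chi_\e)(\vn y)\cdot\nabla_y\bl+\bl\,\vn\big(\zeta(1-\chi_\e)\big)+\e^{-1}\zeta\big(K(\chi_\e\bl)-\chi_\e K\bl\big).
\]
Each of the three terms has $L^2(\nu^{-1}\ud v)$ norm $\ls\delta\e^{-1/2}\ue^{-\kappa\eta}$. This follows from \eqref{decay}, the boundedness of $K$ on $L^2$ and $L^\infty_w$, and
\[
\int_{|v_\eta|\ge\e}\br v^{3-2\beta}(1+v_\eta^{-2})\ud v+\e^{-2}\int_{|v_\eta|\le2\e}\br v^{3-2\beta}\ud v\ls\e^{-1}.
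\]
Multiply by $1+\eta$ and take the $L^2$ norm in $x$.
\end{proof}

\subsubsection{Interior Solution}
The boundary values in \eqref{NS} are Lipschitz and have zero total flux. The nonlinear terms are $\nabla\cdot(u_1\otimes u_1)$ and $\nabla\cdot(u_1T_1)$, and $W^{1,4}\subset L^\infty$. The $W^{1,4}$ estimates of Appendix \ref{C} and the contraction principle thus give a unique small solution, with $\nm{f_1}_{W^{1,4}}\ls\delta$. Since $\nabla\cdot u_1=0$ and $\rho_1+T_1$ is constant, $\pk(\vn f_1)=0$.

\subsection{Remainder Equation}

If $\vn f+\e^{-1}Lf=S$ and $f|_{\gamma_-}=f_b$, then $R=f-f_1-\fb$ satisfies
\begin{equation}\label{rem}
\vn R+\e^{-1}LR=S+S_0,\qquad \nm{S_0}_*\ls\delta,\qquad |R|_-\ls\delta\e .
\end{equation}
Here $S_0=-(\vn+\e^{-1}L)(f_1+\fb)$ and $R|_{\gamma_-}=\Theta-\fb$.

For $\psi\in D(\St)$ put $\widehat\psi=L^{-1}(\vn\psi)$. Test the equation for $f$ against $\widehat\psi+\e^{-1}\psi$. The two terms $\pm\e^{-1}\br{f,\vn\psi}$ cancel, which leaves the first identity in
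\begin{equation}\label{moment}
\br{\vn f,\widehat\psi}=\br{S,\widehat\psi+\e^{-1}\psi},\qquad \br{\vn f_1,\widehat\psi}=\br{\Gamma[f_1,f_1],\widehat\psi}.
\end{equation}
By \eqref{weak}, the second identity is the weak form of \eqref{NS}.

\subsection{Energy Estimate}

The next lemma is the main point of the paper. It involves no equation.

\begin{lemma}[Sobolev--Hardy Inequality]\label{SH}
If $\nm R_2<\infty$, then
\[
\nm R_Z+\Big\lVert\frac R{d+\e}\Big\rVert\ls D:=\e^{-1}\nm{R^\perp}_2+\e^{-1/2}|R|_\gamma+\nm{\nu^{-1/2}\vn R}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Increments.} Extend $R$ by zero outside $\Omega$, and let $|v|\le1$. If the segment $[x,x+\e v]$ lies in $\Omega$, the increment of $R$ along it is at most $\int_0^\e|\mathbf 1_\Omega\vn R|(x+sv,v)\ud s$. Otherwise, follow the segment from each endpoint that lies in $\Omega$ to the first boundary point $y$. The value of $|R|$ at that endpoint is at most the same integral plus $|R(y,v)|$. Such endpoints have the form $y\pm sv$ with $0<s\le\e$, with volume element $|v\cdot n|\ud S_y\ud s$. Therefore
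\[
\int_{|v|\le1}\int_{\R^3}|R(x+\e v,v)-R(x,v)|^2\ud x\ud v\ls\e^2\nm{\nu^{-1/2}\vn R}^2+\e|R|_\gamma^2\le\e^2D^2 .
\]
Since $\nm{R^\perp}\ls\e D$, the bound $C\e^2D^2$ also holds for the increments of $\pk R$.

\emph{Step 2: Frequency splitting.} For $\tau\in\R$, $k\in\R^3$ and $g$ in the complexification of $\nk$, we claim that
\begin{equation}\label{symbol}
\int_{|v|\le1}|\ue^{i(\tau+k\cdot v)}-1|^2|g|^2\ud v\gtrsim\min(1,|k|^2)\int_{\R^3}|g|^2\ud v .
\end{equation}
Let $k\ne0$. The part of the unit ball where $|\ue^{i(\tau+k\cdot v)}-1|\le\sigma\min(1,|k|)$ lies in $O(1+|k|)$ slabs of width $O(\sigma\min(1,|k|)/|k|)$. So it has measure $O(\sigma)$. All norms on $\nk$ are equivalent, so for a small fixed $\sigma$ this set carries at most half of $\int_{|v|\le1}|g|^2$. The claim follows.

Let $U$ be the part of $\pk R$ with spatial frequencies $|\xi|\le1/\e$. Step 1, Plancherel's theorem and \eqref{symbol} with $k=\e\xi$ give
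\[
\nm{\nabla_xU}_{L^2(\R^6)}+\e^{-1}\nm{\pk R-U}_{L^2(\R^6)}\ls D .
\]

\emph{Step 3: Sobolev and Hardy.} We now have $\nm{R-U}_2\ls\e D$, and $\nm U_6\ls D$ by Sobolev's inequality. So $\nm R_Z\ls D$.

Outside $\Omega$ we have $\pk R=0$, so $U$ has $L^2$ norm $\ls\e D$ there. Hence $(1-\operatorname{dist}(x,\Omega)/\e)_+U$ has gradient $\ls D$ in $L^2$. This function belongs to $H^1_0(\Omega_\e)$, where $\Omega_\e=\{\operatorname{dist}(x,\Omega)<\e\}$. For small $\e$ these domains are uniformly Lipschitz, and $\operatorname{dist}(x,\partial\Omega_\e)=d+\e$ in $\Omega$. Hardy's inequality in $\Omega_\e$ gives $\nm{U/(d+\e)}\ls D$. Finally, $\nm{(R-U)/(d+\e)}\le\e^{-1}\nm{R-U}\ls D$.
\end{proof}

Set
\[
E(R)=\e^{-1}\nm{R^\perp}_2+\e^{-1/2}|R|_\gamma+\nm R_Z+\nm{R/(d+\e)}.
\]
Splitting $\br{S,R}=\br{S,R^\perp}+\br{\pk S,R}$ gives
\begin{equation}\label{pair}
\e^{-1}|\br{S,R}|\le\nm S_*E(R).
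\end{equation}
For the existence proof we allow $L_\theta=\nu-\theta K=(1-\theta)\nu+\theta L$, with $0\le\theta\le1$.

\begin{proposition}\label{PE}
If $\nm R_2<\infty$ and $\vn R+\e^{-1}L_\theta R=S$, then
\begin{equation}\label{energy}
E(R)^2\ls\e^{-1}|R|_-^2+\nm{\nu^{-1/2}S}^2+\e^{-1}|\br{S,R}| .
\end{equation}
In particular, $E(R)\ls\e^{-1/2}|R|_-+\nm S_*$.
\end{proposition}

\begin{proof}
Green's identity gives
\[
\tfrac1{2\e}|R|_+^2+\e^{-2}\br{L_\theta R,R}=\tfrac1{2\e}|R|_-^2+\e^{-1}\br{S,R}.
\]
The form $\br{L_\theta R,R}$ controls $\nm{R^\perp}_2^2$ by coercivity. It also controls $\nm{\nu^{-1/2}L_\theta R}^2$, because $\nu^{-1/2}L_\theta\nu^{-1/2}$ is bounded and nonnegative. Since $\vn R=S-\e^{-1}L_\theta R$, the right side of \eqref{energy} bounds $D^2$. Now apply Lemma \ref{SH}, and then \eqref{pair}.
\end{proof}

\subsection{Kernel Estimate}

The second main lemma also involves no equation.

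\begin{lemma}\label{LK}
Let $\Theta$ be flux-free, and let $\nm W_2$, $\nm{\nu^{-1/2}\vn W}$ and $|W|_\gamma$ be finite. Then $\psi=\St^{-1}\Pi W$ satisfies $\nm{\widehat\psi}_6\ls\nm W$ and
\[
c\nm W_2^2\le\br{\vn W,\widehat\psi}+C\Lambda^2,\qquad \Lambda:=\nm{W^\perp}_2+\nm{\pk(\vn W)}+|W-\Theta|_\gamma .
\]
\end{lemma}

\begin{proof}
By Appendix \ref{C}, $\pk W-\Pi W=\mh(v\cdot\nabla q+\frac13|v|^2p)$, where $q\in H^1$ has mean zero and $p\in L^2$. Let $z$ be the gradient of the Newtonian potential of $p$, so that $\nabla\cdot z=p$. Then $\phi=\mh(q+z\cdot v)$ satisfies $\pk(\vn\phi)=\pk W-\Pi W$ and $\nm\phi_{H^1}\ls\nm{\pk W-\Pi W}$. By Green's identity and \eqref{free},
\[
\nm{\pk W-\Pi W}^2=-\br{W^\perp,\vn\phi}-\br{\pk(\vn W),\phi}+\int_\gamma(W-\Theta)\phi\,(v\cdot n)\ls\Lambda\nm\phi_{H^1}.
\]
Thus $\nm{W-\Pi W}_2\ls\Lambda$.

Next, $\nm{\widehat\psi}_6+\nm{\nabla_x\widehat\psi}_2+|\widehat\psi|_\gamma\ls\nm\psi_{H^2}\ls\nm{\Pi W}$. Since $\psi$ vanishes on $\partial\Omega$, we have $\widehat\psi=-L^{-1}(v_\eta\partial_n\psi)$ there, with $\partial_n\psi\in\nk$. So \eqref{free} applies to $\widehat\psi$ as well. By Green's identity and \eqref{Stokes},
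\[
\br{\vn W,\widehat\psi}=\nm{\Pi W}^2-\br{W-\Pi W,\vn\widehat\psi}+\int_\gamma(W-\Theta)\widehat\psi\,(v\cdot n)\ge\nm{\Pi W}^2-C\Lambda\nm{\Pi W}.
\]
Young's inequality finishes the proof.
\end{proof}

\subsection{$L^\infty$ Estimate}

\begin{proposition}\label{PI}
If $\nm f_w<\infty$ and $\vn f+\e^{-1}L_\theta f=S$, then
\[
\nm f_w+|wf|_{L^\infty(\gamma)}\ls A+\e^{-1/2}\nm f_Z,\qquad A:=|wf|_{L^\infty(\gamma_-)}+\e\nm{\nu^{-1}S}_w .
\]
\end{proposition}

\begin{proof}
Let $M=\nm f_w$ and $\nu_0=\inf\nu$. Let $r(x)=|f|_\nu(x)$, extended by zero. Use \eqref{K2} for large $|v|$, and $K:L^2\to L^\infty$ for the other velocities. For every $\sigma>0$ we get
\[
w|Kf|\le\min\big(CM,\ \sigma M+C_\sigma r\big).
\]
Integration along the backward characteristic gives, in the interior and on $\gamma_+$,
\begin{equation}\label{char}
w|f|(x,v)\le CA+C\sigma M+C_\sigma\int_\sigma^\infty\ue^{-\nu_0s}\,r(x-\e sv)\ud s .
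\end{equation}
A first choice of $\sigma$ yields $M\ls A+\sup r$.

Now divide \eqref{char} by $w$ and take the norm $|\cdot|_\nu$. We have $\nu w^{-2}\in L^{3/2}\cap L^\infty$. For any splitting $f=f'+f''$ and $s\ge\sigma$, H\"older's inequality and the substitution $v\mapsto x-\e sv$ give
\[
\Big(\int\nu w^{-2}\,r(x-\e sv)^2\ud v\Big)^{1/2}\ls(\e\sigma)^{-1/2}\nm{f'}_6+(\e\sigma)^{-3/2}\nm{f''}_2 .
\]
So $\sup r\le CA+C\sigma M+C_\sigma\e^{-1/2}\nm f_Z$. A second, smaller choice of $\sigma$ absorbs $M$.
\end{proof}

\begin{lemma}[Nonnegativity]\label{LP}
If $f$ solves \eqref{B} or \eqref{Bt} and $\sigma:=\e\sup\nm f_w$ is small enough, then $F\ge0$.
\end{lemma}

\begin{proof}
Write $Q[F,F]=Q_+[F,F]-\nu_FF$. Then $\nu_F\ge(1-C\sigma)\nu\ge\nu/2$. Let $F^\pm=\max(\pm F,0)$ and $g=\mu^{-1/2}F^-\le\e|f|$. Where $g>0$ we have $w\mh<\sigma$. Hence $|v|\ge\ell_\sigma$ there, with $\ell_\sigma\to\infty$ as $\sigma\to0$. Since $F^+\le\mu+\e\mh|f|$, the bounds \eqref{K2} and \eqref{Gamma} give
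\[
-w\mu^{-1/2}Q_+[F,F]\le w\mu^{-1/2}\big(Q_+[F^+,F^-]+Q_+[F^-,F^+]\big)\ls(\br v^{-1}+\sigma\nu)\nm g_w .
\]
Integrate the equation for $F$ along characteristics, with damping $\nu_F$. The data are nonnegative, so $\nm g_w\ls(\ell_\sigma^{-1}+\sigma)\nm g_w$. Thus $g=0$. For \eqref{Bt}, take the supremum in time as well.
\end{proof}

\subsection{Remainder Estimate}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1: Linear problem.} Let $\mathcal G$ invert $\e\vn+\nu$ with zero in-flow. By integration along characteristics, it maps $\nu L^\infty_w$ boundedly into $L^\infty_w$. Suppose $f-\theta\mathcal GKf=g$ in $L^\infty_w$. Then $f-g$ has zero in-flow and solves the equation of Proposition \ref{PE} with $S=\e^{-1}\theta Kg$. Propositions \ref{PE} and \ref{PI} give $\nm f_w\le C_\e\nm g_w$, uniformly in $\theta$. By the method of continuity, $I-\mathcal GK$ is invertible on $L^\infty_w$. So for each $a\in L^\infty_w$ there is a unique $f=\mathcal Ta\in L^\infty_w$ with
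\[
\vn f+\e^{-1}Lf=\Gamma[a,a],\qquad f|_{\gamma_-}=f_b .
\]

\emph{Step 2: Fixed point.} Apply Proposition \ref{PE} to \eqref{rem}, and Proposition \ref{PI} to $f$ itself. Then apply both to a difference of two solutions. By \eqref{bil} and \eqref{Gamma},
\[
E(R)+\nm{\mathcal Ta}_Y\ls\delta+\nm a_Y^2,\qquad \nm{\mathcal Ta-\mathcal Ta'}_Y\ls\nm{a+a'}_Y\nm{a-a'}_Y .
\]
So $\mathcal T$ is a contraction of a small ball in $Y$, whose radius is independent of $\e$ and $\delta$. Its fixed point satisfies
\begin{equation}\label{fix}
E(R)+\nm f_Y\ls\delta .
\end{equation}
Uniqueness follows from $\nm f_Y\ls\delta+\nm R_X$. Lemma \ref{LP} gives $F\ge0$.

\emph{Step 3: Rate.} Apply Lemma \ref{LK} to $W=f-f_1=\fb+R$. We have $\pk(\vn W)=0$, so $\Lambda\ls\delta\e^{1/2}$ by Lemma \ref{LB} and \eqref{fix}. Subtracting the identities \eqref{moment} gives
\[
\br{\vn W,\widehat\psi}=\br{\Gamma[f+f_1,W],\widehat\psi}\ls\nm{f+f_1}_3\nm W_2\nm{\widehat\psi}_6\ls\delta\nm W_2^2 .
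\]
Hence $\nm W_2\ls\delta\e^{1/2}$. This is the stated rate, and it also gives $\nm{\pk R}\ls\delta\e^{1/2}$. The other terms of $\nm R_X$ are bounded by \eqref{fix}, Proposition \ref{PI} and
\begin{equation}\label{interp}
\nm R_{L^6_{x,v}}\ls\nm R_6+\nm{R^\perp}^{1/3}\nm R_w^{2/3},\qquad |R|_{L^4(\gamma_+)}^2\le|R|_+|R|_{L^\infty(\gamma)} .
\end{equation}
This completes the proof.
\end{proof}

\section{Evolutionary Problem}

\subsection{Asymptotic Analysis}

The layer is linear in $f_b$. So Lemmas \ref{LM} and \ref{LB} apply to $\dt^j\bl$ and $\dt^j\fb$, for $j\le1$ in case (a) and $j\le2$ in case (b). For $\nk$-valued functions let
\[
\nm g_V=\sup_t\nm g_{H^1}+\nnm g_{W^{1,4}}+\nnm{\dt g}.
\]

\begin{lemma}\label{LF}
The fluid problem has a unique solution with $\nm{f_1}_V\ls\delta$. In case \textup{(b)}, also $\nm{\dt f_1}_V\ls\delta$.
\end{lemma}

\begin{proof}
Extend $u^B$ by the steady Stokes system and $T^B$ harmonically, and set $\rho=P-T$. This defines an $\nk$-valued function $g$ with $g(0)=0$ and $\nm{\dt^jg}_{W^{1,4}}\ls\delta$ for the same $j$. For $\phi=f_1-g$, the problem reads
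\[
\dt\phi+\St\phi=-\Pi(\dt g+u_1\cdot\nabla f_1),\qquad\phi(0)=f^I .
\]
Testing $\dt\phi+\St\phi=G$ against $\ue^{2\lambda t}\St\phi$, with small $\lambda>0$, gives $\nm\phi_V\ls\nm{\phi(0)}_{H^1}+\nnm G$. Since $H^1\subset L^4$, we have $\nnm{u\cdot\nabla f}\ls\nm u_V\nm f_V$. So the contraction principle applies. In case (b), use the norm $\nm\phi_V+\nm{\dt\phi}_V$ on functions with $\phi(0)=f^I$. The differentiated equation has initial value $\dot f^I\in\HH\cap H^1_0$, because $\dt g(0)=0$.
\end{proof}

Consequently, with $S_0$ as in \eqref{rem},
\begin{equation}\label{remt}
(\e\dt+\vn+\e^{-1}L)R=\Gamma[f,f]+S_0-\e\dt(f_1+\fb),
\end{equation}
and the bounds in \eqref{rem} hold at each time. In case (b) they also hold for $\dt S_0$ and $\dt R$. We shall use that $\nm{\e g}_*\ls\nm g$ for every $g$.

\subsection{Energy Estimate}

On $I=(0,\mathfrak T)$, let $\mathcal E(R)=\sup_I\nm R+[E(R)]$.

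\begin{proposition}\label{PEt}
There is $\sigma_0>0$ with the following property. Suppose $\sup_IN(a)\le2\sigma_0$, $\nnm R_2<\infty$ and
\[
(\e\dt+\vn+\e^{-1}L)R=\Gamma[a,R]+S .
\]
Then $\mathcal E(R)\ls\nm{R(0)}+\e^{-1/2}\big[|R|_-\big]+\nnm S_*$, uniformly in $\mathfrak T$.
\end{proposition}

\begin{proof}
First let $a=0$. Repeat the proof of Lemma \ref{SH} in the cylinder $(0,t)\times\Omega$, with the shift $(\e^2,\e v)$ and with $\e\dt+\vn$ in place of $\vn$. In Step 1, the two ends of the cylinder contribute $\e^2(\nm{R(0)}^2+\nm{R(t)}^2)$. In Step 2, take the Fourier transform in time too, and recall that \eqref{symbol} is uniform in $\tau$. Step 3 is applied at each time. The result is
\[
\int_0^tE(R)^2\ls\nm{R(0)}^2+\nm{R(t)}^2+\int_0^tD^2 .
\]
Green's identity and \eqref{pair} now give, as in Proposition \ref{PE},
\[
\nm{R(t)}^2+\int_0^tE(R)^2\ls\nm{R(0)}^2+\int_0^t\big(\e^{-1}|R|_-^2+\nm S_*^2\big).
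\]
In general, apply this to $\widetilde R=\ue^{\lambda t}R$. The additional source $\Gamma[a,\widetilde R]+\e\lambda\widetilde R$ has norm $\nm\cdot_*\ls(\sigma_0+\lambda)E(\widetilde R)$. It is absorbed for small fixed $\sigma_0$ and $\lambda$. Divide by $\ue^{2\lambda t}$ and sum over unit intervals.
\end{proof}

\subsection{Kernel Estimate}

\begin{proposition}\label{PKt}
Let $W(t)$ and $\Theta(t)$ be as in Lemma \ref{LK}, with $\nnm{\dt W}<\infty$. Suppose that
\begin{equation}\label{sys}
\pk(\vn W+H)=0,\qquad \br{\dt W,\psi}+\br{\vn W+H-G,\widehat\psi}=0\quad\text{for all }\psi\in D(\St).
\end{equation}
Then
\[
\nnm W_2\ls\nm{W(0)}+\nnm{W^\perp}_2+\big[|W-\Theta|_\gamma\big]+\nnm H+\nnm{\nu^{-1}G}_{6/5}.
\]
\end{proposition}

\begin{proof}
Take $\psi=\St^{-1}\Pi W$. Lemma \ref{LK} and Young's inequality give
\[
\frac{\mathrm d}{\mathrm dt}\br{W,\psi}+c\nm W_2^2\le C\big(\nm{W^\perp}_2+|W-\Theta|_\gamma+\nm H+\nm{\nu^{-1}G}_{6/5}\big)^2 .
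\]
Since $0\le\br{W,\psi}\ls\nm W^2$, we may multiply by $\ue^{2\lambda t}$, with small $\lambda$, and integrate.
\end{proof}

Use the first identity of \eqref{moment} with $S=\Gamma[f,f]-\e\dt f$, and subtract the weak form \eqref{weak} of \eqref{NSt}. We find that $W=f-f_1$ satisfies \eqref{sys} with
\begin{equation}\label{HG}
H=\e\dt f,\qquad G=\Gamma[W+2f_1,W].
\end{equation}

\subsection{Remainder Estimate}

Write $\Delta_hg(t)=g(t+h)-g(t)$. We decrease $\sigma_0$ when needed, independently of $\e$ and $\delta$.

\begin{proof}[Proof of Theorem \ref{T2}\textup{(a)}]
On an interval $[t_0,t_0+c\e^2]$, Duhamel's formula for $\e^2\dt+\e\vn+\nu$ has Lipschitz constant $O(c+\sigma_0)$ on the ball $\e\sup\nm f_w\le\sigma_0$. This follows from \eqref{K2} and \eqref{Gamma}. It gives uniqueness. It also gives local existence, with $\sup\nm f_w\le2\max(\nm{f(t_0)}_w,\delta)$, whenever this bound is at most $\sigma_0/\e$. The solution is continuous in $L^2$ and bounded in $L^\infty_w$, so $\nm{f(t)}_3$ is continuous. For global existence it therefore suffices to show that
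\[
\sup_IN(f)\le\sigma_0\quad\Longrightarrow\quad\sup_IN(f)\ls\delta .
\]
The rate is proved along the way, and Lemma \ref{LP} gives $F\ge0$.

\emph{Step 1: Time derivative.} The function $g=f-f_i$ has source $\Gamma[f+f_i,g]+\e\dot f_i$ and in-flow $O(\delta t)$. Green's identity gives
\[
\frac{\mathrm d}{\mathrm dt}\nm g^2\le C_\e(\nm g^2+t^2)+2\nm{\dot f_i}\nm g .
\]
So $\limsup_{h\to0}\nm{g(h)}/h\ls\delta$. By the equation, $g(h)/h\to\dot f_i$ in distributions, hence weakly in $L^2$. Apply Proposition \ref{PEt} to $\Delta_hf/h$, with $a=f+f(\cdot+h)$, and let $h\to0$. We conclude that $\dt f$ solves the differentiated problem with initial value $\dot f_i$, and that
\begin{equation}\label{crude}
\mathcal E(\dt f)\ls\delta\e^{-1/2}.
\end{equation}

\emph{Step 2: Accumulative estimates.} In \eqref{remt}, write $\Gamma[f,f]=\Gamma[f,R]+\Gamma[f,f_1+\fb]$. Proposition \ref{PEt} gives $\mathcal E(R)\ls\delta$. Next apply Proposition \ref{PKt} with \eqref{HG}. The term $\nm{\nu^{-1}G}_{6/5}\ls(\sigma_0+\delta)\nm W_2$ is absorbed. All other terms are $O(\delta\e^{1/2})$, by \eqref{H2}, \eqref{crude}, Lemma \ref{LB} and the bound on $\mathcal E(R)$. This gives the stated rate:
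\begin{equation}\label{rate}
\nnm W_2\ls\delta\e^{1/2}.
\end{equation}

\emph{Step 3: Instantaneous estimates.} Let $\tau=\e^{2/3}$. For $|t-s|\le\tau$, \eqref{crude} and Lemma \ref{LF} give
\[
\nm{W(t)-W(s)}\ls\delta(\tau\e^{-1/2}+\tau^{1/2})\ls\delta\e^{1/6}.
\]
Average over $s\in(t-\tau,t)$ and use \eqref{rate}, or take $s=0$ if $t\le\tau$. We get $\nm{W(t)}\ls\delta\e^{1/6}$, and hence $\nm{R(t)}\ls\delta\e^{1/6}$.

At a fixed time, $R$ solves \eqref{rem} with $S=\Gamma[f,f]-\e\dt f$. Moreover $\nm{S_0+\Gamma[f,f]}_*\ls\delta+\sigma_0E(R)$. So \eqref{energy} and \eqref{pair} give the first bound in
\begin{equation}\label{inst}
E(R)^2\ls\delta^2+\e^2\nm{\dt f}^2+\nm{\dt f}\nm R,\qquad \sup_I\nm f_Y\ls\delta+\sup_IE(R).
\end{equation}
For the second, repeat the proof of Proposition \ref{PI} along $(t-\e^2s,x-\e sv)$, with $\nm{f_i}_w$ added to $A$. The substitution there is made at fixed $s$, hence at a fixed time. The term $\e\nm f_w^2\le\sigma_0\nm f_w$ is absorbed.

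It follows that $E(R)+\nm f_Y\ls\delta\e^{-1/6}$. Hence $\nm R_6\ls\delta\e^{-1/6}$ and $\nm R_2\ls\nm R+\e E(R)\ls\delta\e^{1/6}$. Therefore
\[
N(f)\ls\delta+\nm R_2^{1/2}\nm R_6^{1/2}+\e^{1/2}\nm f_Y\ls\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}\textup{(b)}]
Differentiate \eqref{remt} in time and apply Proposition \ref{PEt} with $a=2f$. The remaining source is
\[
2\Gamma[f,\dt(f_1+\fb)]+\dt S_0-\e\dt^2(f_1+\fb),
\]
and the initial value is $\dot f_i-\dot f^I$. So $\mathcal E(\dt R)\ls\delta$, and hence $\sup\nm{\dt f}+\nnm{\dt f}_Z\ls\delta$. Now \eqref{inst} gives \eqref{fix} uniformly in time. By \eqref{rate}, \eqref{interp} and the embedding $H^1_t\subset L^\infty_t$, it only remains to prove $\nnm{\dt W}\ls\delta\e^{1/2}$.

\emph{Step 1: Time increments.} We claim that
\begin{equation}\label{shift}
\nm{\dt f(h)-\dot f^I}+\nnm{\Delta_h\dt f}\ls\delta\e^{1/2}\qquad(0\le h\le\e).
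\end{equation}
Apply Proposition \ref{PEt} on $(0,\e)$ to $\dt f-\dot f^I$. The in-flow is $O(\delta\e)$. The source $S=2\Gamma[f,\dot f^I]-\vn\dot f^I$ has $\pk S=0$ and $\nm S_*\ls\delta$ at each time, so $\nnm S_*\ls\delta\e^{1/2}$ on this interval. This bounds the first term.

Next apply the proposition to $\Delta_h\dt f$, with $a=2f(\cdot+h)$ and $S=2\Gamma[\Delta_hf,\dt f]$. The initial value is $O(\delta\e^{1/2})$ by what we just proved, and the in-flow is $O(\delta\e)$. Also
\[
\nm{\Delta_hf}_2\ls\nm{\Delta_hf}+\nm{\Delta_hR^\perp}_2+\nm{\Delta_h\fb}_2\ls\delta\e .
\]
Interpolating with $\nm{\Delta_hf}_6\ls\nm{\Delta_hf}_Y\ls\delta$ gives $N(\Delta_hf)\ls\delta\e^{1/2}$. So $\nnm S_*\ls\delta\e^{1/2}$ by \eqref{bil}, and \eqref{shift} follows.

\emph{Step 2: Duality.} Write $g^\sharp=\Delta_\e g/\e$, which is the average of $\dt g$ over $(t,t+\e)$. The function $\Theta^\sharp$ is flux-free, and $W^\sharp$ satisfies \eqref{sys} with
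\[
H^\sharp=\Delta_\e\dt f,\qquad G^\sharp=\Gamma\big[W+(W+2f_1)(\cdot+\e),W^\sharp\big]+2\Gamma[f_1^\sharp,W].
\]
We have $\nm{\nu^{-1}G^\sharp}_{6/5}\ls\delta(\nm{W^\sharp}_2+\nm W_2)$. By \eqref{shift} and $\nnm{\dt^2f_1}\ls\delta$, both $\nm{W^\sharp(0)}$ and $\nnm{H^\sharp}$ are $O(\delta\e^{1/2})$. So are $\nnm{(W^\sharp)^\perp}_2$ and $[|W^\sharp-\Theta^\sharp|_\gamma]$, by Lemma \ref{LB} for $\dt\fb$ and $\mathcal E(\dt R)\ls\delta$. Proposition \ref{PKt} and \eqref{rate} give $\nnm{W^\sharp}_2\ls\delta\e^{1/2}$. Finally,
\[
\nnm{W^\sharp-\dt W}\le\sup_{h\le\e}\nnm{\Delta_h\dt W}\ls\delta\e^{1/2}.\qedhere
\]
\end{proof}

\appendix

\section{Linearized Boltzmann Operator}

Let $Q^*$ be the symmetrization of $Q$, and set
\[
\Gamma[f,g]=\mu^{-1/2}Q^*[\mh f,\mh g],\qquad Lf=-2\Gamma[\mh,f]=\nu f-Kf .
\]
The following facts are classical \cite{CIP,Gl}. We have $\nu\simeq\br v$ and $|\nabla\nu|\ls1$. The operator $K$ is bounded and symmetric on $L^2$, and $L$ commutes with orthogonal maps of $v$. The null space of $L$ is $\nk=\mh\operatorname{span}\{1,v,|v|^2\}$. With $\pk$ the orthogonal projection onto $\nk$ and $f^\perp=f-\pk f$, we have $\int fLf\ud v\gtrsim|f^\perp|_\nu^2$. The inverse $L^{-1}$ is taken on $\nk^\perp$.

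The kernel of $K$ is $k_2-k_1$, where $k_2$ comes from the gain term:
\[
k_1=c_1|v-u|\,\ue^{-(|v|^2+|u|^2)/4},\qquad
k_2=\frac{c_2}{|v-u|}\exp\Big(-\frac{|v-u|^2}8-\frac{(|v|^2-|u|^2)^2}{8|v-u|^2}\Big).
\]
Let $\overline K$ have kernel $k_1+k_2$. By inspection,
\[
k_j\ls|v-u|^{-1}\ue^{-|v-u|^2/16},\qquad|\nabla_vk_j|\ls\br v|v-u|^{-2}\ue^{-|v-u|^2/16}.
\]
Hence
\begin{equation}\label{K1}
\overline K:L^2\to L^\infty,\qquad\overline K(|v_1|^{-1/2})\in L^\infty,\qquad|\nabla_vKg|\ls\br v^{1-\beta}\sup_u\br u^\beta|g(u)| .
\end{equation}
For the middle bound, use H\"older's inequality with exponents $\frac52$ and $\frac53$. By \cite[Lemma 3]{Guo}, for all $0\le\varrho<\frac12$ and $\vartheta\ge0$,
\begin{equation}\label{K2}
w\,\overline K(w^{-1})\ls\br v^{-1}.
\end{equation}
Finally, $\pk\Gamma=0$, and the gain and loss parts separately satisfy
\begin{equation}\label{Gamma}
|\nu^{-1}\Gamma[f,g]|_\nu\ls|f|_\nu|g|_\nu,\qquad\nm{\nu^{-1}\Gamma[f,g]}_w\ls\nm f_w\nm g_w .
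\end{equation}
The first bound follows from the Cauchy--Schwarz inequality and the collisional change of variables. The second follows from $w(v)\ls w(u_*)w(v_*)$ for the post-collisional velocities $u_*,v_*$.

\section{Inner Products and Norms}\label{AB}

The symbols $\br{\cdot,\cdot}$ and $\nm\cdot$ refer to $L^2(\Omega\times\R^3)$. Further,
\[
|f|_\nu=\Big(\int\nu f^2\ud v\Big)^{1/2},\qquad\nm f_q=\big\lVert|f|_\nu\big\rVert_{L^q(\Omega)},\qquad\nm f_w=\nm{wf}_{L^\infty}.
\]
The last norm defines $L^\infty_w$. Note that $\nm\cdot_2$ carries the weight $\nu$, while $\nm\cdot$ does not. Sobolev norms of $\nk$-valued functions are those of their five coefficients.

Let $\gamma=\partial\Omega\times\R^3$ and $\gamma_\pm=\{\pm v\cdot n>0\}$. Norms on these sets use the measure $|v\cdot n|\ud S\ud v$, and the $L^2$ norms are written $|\cdot|_\gamma$ and $|\cdot|_\pm$. Green's identity reads
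\[
\br{\vn f,g}+\br{f,\vn g}=\int_\gamma fg\,(v\cdot n)\ud S\ud v .
\]
It holds, by integration along lines, when $\nm f_2$, $\nm{\nu^{-1/2}\vn f}$ and $|f|_-$ are finite, and likewise for $g$. In that case $|f|_+$ is finite too. The same is true in space-time.

On a time interval $I$, we write $[a]=\sup_s\nm a_{L^2(I\cap(s,s+1))}$. For each norm other than $X$, we put $\nnm f_\bullet=\big[\nm{f(\cdot)}_\bullet\big]$. Suprema are essential suprema.

\section{Symbols and Constants}\label{C}

Constants in $\ls$ depend only on $\Omega$, $w$, $\chi$ and the collision kernel. Put
\[
\overline{\mathscr A}=\mh v\,\frac{|v|^2-5}2,\quad\overline{\mathscr B}=\mh\Big(v\otimes v-\frac{|v|^2}3I\Big),\quad\mathscr A=L^{-1}\overline{\mathscr A},\quad\mathscr B=L^{-1}\overline{\mathscr B}.
\]
Coercivity gives $|\mathscr A|_\nu+|\mathscr B|_\nu<\infty$. By isotropy there are $\gamma_1,\gamma_2>0$ such that
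\[
\int\mathscr B_{ij}\overline{\mathscr B}_{kl}\ud v=\gamma_1\big(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\tfrac23\delta_{ij}\delta_{kl}\big),\qquad\int\mathscr A_i\overline{\mathscr A}_j\ud v=\tfrac52\gamma_2\delta_{ij}.
\]
The mixed integrals vanish by parity.

Let $L^2_\sigma$ be the orthogonal complement of $\nabla H^1(\Omega)$ in $L^2(\Omega)^3$. Let $\Pi$ be the orthogonal projection onto
\[
\HH=\Big\{\psi=\mh\Big(b\cdot v+c\,\frac{|v|^2-5}2\Big):\ b\in L^2_\sigma,\ c\in L^2(\Omega)\Big\}.
\]
Since $\int|v|^2(|v|^2-5)\mu\ud v=0$, the complement of $\HH$ in $L^2(\Omega;\nk)$ consists of the functions $\mh(v\cdot\nabla q+\frac13|v|^2p)$. On $D(\St)=\HH\cap H^1_0\cap H^2$, define
\[
\St\psi=-\Pi\Big(\mh\Big(\gamma_1\Delta b\cdot v+\gamma_2\Delta c\,\frac{|v|^2-5}2\Big)\Big).
\]
We use two classical results for the Stokes system \cite[\S IV.6]{Galdi}, together with their analogues for the Laplacian.
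\begin{itemize}
\item The operator $\St$ is positive, self-adjoint and invertible, and $\nm\psi_{H^2}\ls\nm{\St\psi}$.
\item For a force $\nabla\cdot G$ with $G\in L^4$, and Lipschitz boundary values of zero total flux, the Stokes problem has a unique solution in $W^{1,4}$. It depends boundedly on these data.
\end{itemize}

For $\psi\in D(\St)$ we have $\vn\psi=\nabla b:\overline{\mathscr B}+\nabla c\cdot\overline{\mathscr A}\perp\nk$. Hence $\widehat\psi=\nabla b:\mathscr B+\nabla c\cdot\mathscr A$, and the integrals above give
\begin{equation}\label{Stokes}
-\Pi(\vn\widehat\psi)=\St\psi .
\end{equation}
For $g\in\nk$, the function $\mu\exp(s\mu^{-1/2}g)$ is a Maxwellian for small $s$. Expanding its collision integral to order $s^2$ gives $\Gamma[g,g]=\frac12L(\mu^{-1/2}g^2)$. So if $\nabla\cdot u_1=0$ and $\rho_1+T_1=P(t)$, Gaussian integration yields
\begin{equation}\label{weak}
\begin{aligned}
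\br{\dt f_1,\psi}+\br{\vn f_1-\Gamma[f_1,f_1],\widehat\psi}
={}&\int_\Omega\dt u_1\cdot b+(\gamma_1\nabla u_1-u_1\otimes u_1):\nabla b\\
&+\frac52\int_\Omega\big(\dt T_1-\tfrac25P'\big)c+(\gamma_2\nabla T_1-T_1u_1)\cdot\nabla c .
\end{aligned}
\end{equation}

\end{document}
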